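# A short proof of the key renewal theorem for a transient Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korshunov extended Blackwell's renewal theorem to Markov chains on the line whose jumps converge in law at $+\infty$ and have an integrable majorant. We give a short, self-contained proof of both the lattice and the non-lattice case. It rests on one telescoping sum and one application of the Cauchy–Schwarz inequality. It uses no selection theorem, Fourier analysis or coupling, and it quotes neither the Choquet–Deny theorem nor any renewal theorem. A brief supplement shows that the two hypotheses not expressed in terms of one-step transition probabilities can be deleted.

## 1. Introduction

Let $(X_n)_{n\ge0}$ be a time-homogeneous Markov chain on $\mathbb R$ with an arbitrary initial law. Let $\xi(y)$ have the law of the jump from $y$, and let

$$U(B)=\sum_{n\ge0}\mathbf P(X_n\in B)$$

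be the renewal measure. If the jumps are given only on $\mathbb Z$, put $\xi(y)=\xi(\lfloor y\rfloor)$. Consider the following hypotheses.

- **(H1)** As $y\to\infty$, $\xi(y)$ converges in law to a random variable $\xi$ with law $F$ and mean $m>0$.
- **(H2)** There is an integrable $\eta\ge0$ such that $|\xi(y)|\le_{\rm st}\eta$ for all $y$.
- **(H3)** $\sup_{k\in\mathbb Z}U(k,k+1]<\infty$.
- **(H4)** The limit $p=\lim_{n\to\infty}\mathbf P(X_n>0)$ exists.

Call $F$ *non-lattice* if it is not concentrated on $a\mathbb Z$ for any $a>0$.

**Theorem 1** (Korshunov [11, Theorem 1]). *Assume* (H1)–(H4).

*(a) If $F$ is non-lattice, then $U(t,t+h]\to ph/m$ as $t\to\infty$, for every $h>0$.*

*(b) If the chain is integer valued and the support of $F$ generates the group $\mathbb Z$, then $U\{k\}\to p/m$ as $k\to\infty$.*

The statement in the arXiv version of [11] omits the factor $p$, but the proof there arrives at the constant $p/m$. The factor is needed. If $\xi(y)=1$ for $y>0$, $\xi(y)=-1$ for $y\le0$, and $X_0$ is uniform on $\{0,1\}$, then $m=1$ and $U\{k\}=p=1/2$ for all $k\in\mathbb Z$. The standing assumption of uniform transience in [11] is not used here.

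### Earlier proofs

For random walks, the theorem is due to Erdős, Feller and Pollard [6] and to Blackwell [1]. For Markov chains, the only proof I know is Korshunov's, which develops Feller's method [7, Ch. XI]. It has four stages.

1. Helly's theorem gives subsequential limits $\lambda$ of the measures $U(t+\cdot)$.
2. A truncation argument shows that $\lambda=\lambda*F$.
3. The Choquet–Deny theorem [2], quoted without proof, identifies $\lambda$ up to a constant.
4. A second truncation argument finds the constant. It uses the measures $\sum_{n\ge k}\mathbf P(X_n\in\cdot)$, four boundary integrals, and a further limit $k\to\infty$.

Denisov, Korshunov and Wachtel use the same method in their monograph [3], and adapt it to vanishing drift in [4, Section 5].

### What is new

The main contribution is the proof in Section 2, which works directly with the functions $t\mapsto\int f(y-t)\,U(dy)$.

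- Stage 1 disappears. There are no subsequences or limit measures.
- Stages 2 and 4 are both replaced by Lemma 1, applied once to $f'$ and once to $f$. Its proof telescopes a smoothed step function, so no boundary terms arise at the origin. It integrates over the displacement last, so ordinary dominated convergence replaces both truncations.
- Stage 3 is replaced by Lemma 2, which is proved in full from the variance of a sample mean.

The second contribution is the following strengthening, which I have not found in the literature. It is proved in Section 3 and is not needed for Theorem 1.

**Theorem 2.** *Assume* (H1), *and assume the bound in* (H2) *only for all sufficiently large $y$. Then conclusions (a) and (b) hold with $p=\mathbf P(X_n\to+\infty)$.*

Thus no transience assumption or bound on $U$ is required, and the chain may behave arbitrarily on a left half-line.

### Sources of the ideas

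For random walks, convolution with the tail kernel $K$ below underlies the Tauberian proofs of Smith [12] and Karlin [9]. Deducing the limit from that convolution and from asymptotic translation invariance is also classical; see [10, Section 3] for a recent instance. Finding the constant from the flow across a level is the idea of stage 4 above.

Lemma 2 is an asymptotic form of the Choquet–Deny theorem. Its proof is a finite version of the known exchangeability argument (see [5, 13]), with a variance bound in place of martingale convergence and the Hewitt–Savage law. A related estimate for commuting operators is due to Foguel and Weiss [8]. Bounding $U$ by means of a minorant with positive mean, as in Section 3, is an idea from [11, Corollary 1].

## 2. Proof of Theorem 1

Unlabelled limits are taken as $t\to+\infty$. For a bounded Borel function $f$ with bounded support, put

$$u_f(t)=\int f(y-t)\,U(dy).$$

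By (H3), $u_f$ is bounded. Define the signed tails

$$K_y(s)=\mathbf P(\xi(y)>s)-\mathbf 1_{\{s<0\}},\qquad K(s)=\mathbf P(\xi>s)-\mathbf 1_{\{s<0\}}.$$

By (H1) and (H2), for every $s$ outside the countable set of atoms of $F$,

$$\lim_{y\to\infty}K_y(s)=K(s),\qquad |K_y(s)|,\ |K(s)|\le \mathbf P(\eta\ge|s|).\tag{1}$$

This bound is integrable in $s$. In particular, $\mathbf E|\xi|=\int|K|<\infty$. For bounded Borel $\varphi$, Fubini's theorem gives

$$\mathbf E\int_0^{\xi}\varphi(s)\,ds=\int_{\mathbb R}\varphi(s)K(s)\,ds,\tag{2}$$

where the integral on the left is oriented. The same holds for $\xi(y)$ and $K_y$. Taking $\varphi=1$ gives $\int K=m$.

**Lemma 1.** *For every bounded Borel $f$ with bounded support,*

$$\int_{\mathbb R}K(s)\,u_f(t-s)\,ds\ \to\ p\int f .$$

*Proof.* Let $f$ vanish outside $[-A,A]$, and put $g(x)=\int_{-\infty}^x f$ and $C=\sup u_{|f|}$. By the Markov property and (2),

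$$\mathbf E g(X_{n+1}-t)-\mathbf E g(X_n-t)=\mathbf E\int_{\mathbb R} f(X_n+s-t)\,K_{X_n}(s)\,ds .$$

For every bounded interval $B$ we have $U(B)<\infty$, so $\mathbf P(X_n\in B)\to0$ as $n\to\infty$. Hence (H4) gives $\lim_n\mathbf E g(X_n-t)=p\int f$. Summing over $n$, we obtain

$$p\int f-\mathbf E g(X_0-t)=\int_{\mathbb R}\Big[\int f(y+s-t)\,K_y(s)\,U(dy)\Big]ds.\tag{3}$$

Fubini's theorem applies because the bracket, with absolute values inside, is at most $C\,\mathbf P(\eta\ge|s|)$.

Now let $t\to\infty$. The left side of (3) tends to $p\int f$. The bracket differs from $K(s)u_f(t-s)$ by at most

$$C\sup_{y\ge t-s-A}|K_y(s)-K(s)|.$$

By (1), for almost every $s$ this tends to $0$ and is at most $2C\,\mathbf P(\eta\ge|s|)$. Dominated convergence finishes the proof. ∎

**Lemma 2.** *Let $u:\mathbb R\to\mathbb R$ be bounded and Lipschitz, and suppose that $\mathbf E u(t-\xi)-u(t)\to0$. Then $u(t-a)-u(t)\to0$ for every $a$ in the closed subgroup of $\mathbb R$ generated by the support of $F$.*

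*Proof.* The set of $a$ for which the conclusion holds is a group, and it is closed because $u$ is Lipschitz. So we may assume that $a$ lies in the support of $F$.

Let $S_k=\xi_1+\dots+\xi_k$, where the $\xi_i$ are independent copies of $\xi$. The hypothesis and bounded convergence give $\mathbf E u(t-S_{k+1})-\mathbf E u(t-S_k)\to0$. Hence

$$\mathbf E u(t-S_k)-u(t)\to0\qquad\text{for each }k\ge0.\tag{4}$$

Fix $\varepsilon>0$ and $n\ge1$. Put $B=(a-\varepsilon,a+\varepsilon)$, $q=F(B)>0$ and $\psi=q^{-1}\mathbf 1_B-1$. The variables $\psi(\xi_i)$ are independent, with mean $0$ and variance at most $1/q$. Since $S_n$ is symmetric in $\xi_1,\dots,\xi_n$, the Cauchy–Schwarz inequality gives

$$\big|\mathbf E[\psi(\xi_1)u(t-S_n)]\big|
=\Big|\mathbf E\Big[\frac{\psi(\xi_1)+\dots+\psi(\xi_n)}{n}\,u(t-S_n)\Big]\Big|
\le\frac{\|u\|_\infty}{\sqrt{nq}} .$$

On the other hand, condition on $\xi_1$ and use (4) with $k=n-1$, bounded convergence, and then (4) with $k=1$:

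$$\begin{aligned}
\mathbf E[\psi(\xi_1)u(t-S_n)]&=\mathbf E[\psi(\xi)u(t-\xi)]+o(1)\\
&=\mathbf E[u(t-\xi)\mid \xi\in B]-u(t)+o(1).
\end{aligned}$$

The conditional expectation is within $L\varepsilon$ of $u(t-a)$, where $L$ is the Lipschitz constant of $u$. Therefore

$$\limsup_{t\to\infty}|u(t-a)-u(t)|\le L\varepsilon+\frac{\|u\|_\infty}{\sqrt{nq}} .$$

Let $n\to\infty$ and then $\varepsilon\to0$. ∎

**Proof of Theorem 1.** Since $K$ is integrable and $\int K=m$, Lemma 1 and dominated convergence give the implication

$$u_f(t-s)-u_f(t)\to0\ \text{ for every }s\in\mathbb R
\quad\Longrightarrow\quad u_f(t)\to\frac pm\int f.\tag{5}$$

Let $f\in C^1_c(\mathbb R)$. Then $u_f'=-u_{f'}$ is bounded, so $u_f$ is Lipschitz. By (2) and Lemma 1 applied to $f'$,

$$\mathbf E u_f(t-\xi)-u_f(t)=\int_{\mathbb R}K(s)\,u_{f'}(t-s)\,ds\ \to\ p\int f'=0 .$$

So Lemma 2 applies to $u_f$.

(a) Every proper closed subgroup of $\mathbb R$ has the form $a\mathbb Z$, so the group in Lemma 2 is $\mathbb R$. By (5), $u_f(t)\to(p/m)\int f$ for all $f\in C_c^1(\mathbb R)$. To conclude, squeeze $\mathbf 1_{(0,h]}$ between two such functions whose integrals are arbitrarily close to $h$.

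(b) Choose $f\in C_c^1(\mathbb R)$ supported in $(-1,1)$ with $f(0)=1$. Then $u_f(k)=U\{k\}$ for $k\in\mathbb Z$, so Lemma 2 with $a=1$ gives $U\{k-1\}-U\{k\}\to0$ as $k\to\infty$. Consequently the function $u_{\mathbf 1_{[0,1)}}(t)=U\{\lceil t\rceil\}$ satisfies the premise of (5), and so it tends to $p/m$. ∎

## 3. Removing (H3) and (H4): proof of Theorem 2

**Step 1: a minorant.** Take $b$ so large that the bound in (H2) holds for $y>b$. The function $s\mapsto\inf_{y>b}\mathbf P(\xi(y)>s)$ is nonincreasing, with limits $1$ at $-\infty$ and $0$ at $+\infty$. Its right-continuous version is the tail of a random variable $\zeta_b$, and $\zeta_b\le_{\rm st}\xi(y)$ for all $y>b$. By (1), which holds for these $y$, the variable $\zeta_b$ is integrable and

$$\mathbf E\zeta_b=\int_{\mathbb R}\inf_{y>b}K_y(s)\,ds\ \to\ m\qquad(b\to\infty).$$

Fix $b$ such that $\zeta=\zeta_b$ has positive mean.

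Let $Z_n$ be the random walk with $Z_0=0$ and steps distributed as $\zeta$. By the strong law of large numbers, $Z_n\to\infty$ almost surely. Put

$$J=\min_{n\ge1}Z_n,\qquad I=\min_{n\ge0}Z_n=\min(0,J).$$

Then $J$ has the law of $\zeta+I$ with independent summands.

Almost surely the walk attains its minimum for a last time. So $\mathbf P(Z_k>Z_n\text{ for all }k>n)$ is positive for some $n$, and this probability equals $\mathbf P(J>0)$. Choose $\varepsilon>0$ such that $\delta=\mathbf P(J>\varepsilon)>0$.

**Step 2: two bounds.** For $r\ge b$, put

$$V(y)=\mathbf P(y+I>r)=\mathbf 1_{\{y>r\}}\mathbf P(y+J>r),\qquad D(y)=\mathbf E V(y+\xi(y))-V(y).$$

The function $V$ is nondecreasing, vanishes on $(-\infty,r]$, and lies between $\delta$ and $1$ on $(r,\infty)$. For $y>b$ we have $\mathbf E V(y+\xi(y))\ge\mathbf E V(y+\zeta)=\mathbf P(y+J>r)$, so

$$D(y)\ge\mathbf 1_{\{y\le r\}}\mathbf P(y+J>r)\ge\delta\,\mathbf 1_{[r-\varepsilon,r]}(y).$$

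For $y\le b$ we have $V(y)=0$, so

$$D(y)\ge\delta\,\mathbf P(y+\xi(y)>r).$$

Thus $D\ge0$. Since $\sum_{n<N}\mathbf E D(X_n)=\mathbf E V(X_N)-\mathbf E V(X_0)\le1$, it follows that $\int D\,dU\le1$.

Let $U^+$ be the restriction of $U$ to $(b,\infty)$. Using the first lower bound on $D$ for every $r\ge b$, and the second for $r=b$, we get

$$\sup_{r}U^+[r-\varepsilon,r]\le\frac1\delta,\qquad
\sum_{n\ge0}\mathbf P(X_n\le b<X_{n+1})\le\frac1\delta.\tag{6}$$

So $U^+$ satisfies (H3). Moreover, almost surely the chain crosses $b$ upwards only finitely often and visits each interval $(b,r]$ only finitely often. Hence, almost surely, either $X_n\to+\infty$ or $X_n\le b$ for all large $n$.

**Step 3: Lemma 1 holds for $U^+$, with $p=\mathbf P(X_n\to+\infty)$.** In the proof of that lemma, take $t>b+A$, so that $g(y-t)=0$ for $y\le b$. The dichotomy in Step 2 and bounded convergence give $\lim_n\mathbf E g(X_n-t)=p\int f$.

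In the telescoping sum, the steps with $X_n>b$ contribute the right side of (3) with $U^+$ in place of $U$. The remaining steps contribute

$$\sum_{n\ge0}\mathbf E\big[g(X_{n+1}-t);\ X_n\le b<X_{n+1}\big].$$

This tends to $0$ as $t\to\infty$, by (6) and dominated convergence. The last paragraph of the proof of Lemma 1 now applies, since only $y>b$ occur in the integral.

The rest of Section 2 uses only three facts about the measure: Lemma 1, the bound (H3), and, in case (b), that it is carried by $\mathbb Z$. So (a) and (b) hold for $U^+$. They hold for $U$ as well, because the two measures agree on $(b,\infty)$. ∎

Taking $\xi(y)=\xi$ for all $y$ gives $p=1$ by the strong law. Sections 2 and 3 therefore also contain a complete proof of the Blackwell and Erdős–Feller–Pollard theorems for two-sided random walks with finite positive mean.
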